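\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\newtheorem{setup}[thm]{Set-up}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\txi}{\widetilde{\xi}}
\newcommand{\RG}{R\Gamma}
\newcommand{\hRG}{\widehat{R\Gamma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
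\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Mod $p$ Poincar\'e duality for coverings]{Mod $p$ Poincar\'e duality for topological coverings of $p$-adic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Poincar\'e duality with $\F_p$-coefficients for every Galois topological covering of a proper $p$-adic rigid space whose reduction is strictly semistable with ordinary strata. Without ordinarity it can fail. For curves of genus two we determine exactly when it does, and the threshold is the bound $p/(p+1)$ from the theory of the canonical subgroup.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $C$ be the completion of an algebraic closure of $W(k)[p^{-1}]$, for instance $C=\mathbf{C}_p$. For a smooth partially proper rigid space $U$ of dimension $n$ over $C$, cup product and trace define maps
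\begin{equation}\label{eq:PD}
H^i(U,\F_p)\longrightarrow \Hom\bigl(H^{2n-i}_c(U,\F_p),\F_p(-n)\bigr).
\end{equation}
We say that $U$ \emph{satisfies Poincar\'e duality} if all of them are isomorphisms. With coefficients prime to $p$, duality always holds \cite{Ber93,Hub}. With $\F_p$-coefficients it holds for proper spaces \cite{Zav,Man}, for Zariski open subsets of smooth proper spaces \cite{LRZ}, and, by recent work of Pignon-Ywanne \cite{PY}, for $p$-adic period domains. It fails for the open unit disc \cite[Rem.~6.4.11]{LRZ}, and it is not known in general which $U$ satisfy it.

These positive results all concern open subsets of proper spaces. A second basic source of non-proper spaces is given by the infinite coverings $\tX\to X$ of a proper $X$ that come from the topology of its Berkovich space. Such an $\tX$ has a cocompact group of automorphisms, so one might expect it to behave like $X$. This paper decides whether it does.

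\begin{thm}\label{thm:ordinary}
Let $\calX$ be a connected proper strictly semistable formal scheme over $\calO_C$ with generic fiber $X$, and assume that every closed stratum of its special fiber is ordinary. Let $\tX\to X$ be a Galois topological covering with group $\Lambda$. Then $\RG_c(\tX,\F_p)$ is a perfect complex of $\F_p[\Lambda]$-modules, and $\tX$ satisfies Poincar\'e duality.
\end{thm}

There is no condition on $\Lambda$ or on the dimension, and $X$ need not be algebraic. Drinfeld's symmetric space is such a covering \cite{Mus}, so we recover that case of \cite{PY}. The theorem also applies to the universal covering of any curve whose stable reduction has ordinary components.

The second result is a complete answer in genus two. Normalize the valuation by $v(p)=1$. Suppose that the stable reduction of a curve $X$ of genus two has toric rank one. Then the skeleton of $X$ has one loop and one vertex of genus one. Let $\delta(X)$ be the length of the shortest non-contractible closed path in the skeleton through this vertex. Let $h(X)\in[0,1]$ be the truncated valuation of the determinant of Frobenius on $H^1(\calX/p,\calO)$, for any semistable model $\calX$.

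\begin{thm}\label{thm:genus2}
Let $X$ be a smooth projective curve of genus two over $C$, and let $\tX$ be its universal topological covering. Then $\tX$ fails to satisfy Poincar\'e duality if and only if the toric rank is one and
\[
\delta(X)\le\min\Bigl(h(X),\,\frac{p}{p+1}\Bigr).
\]
In that case $H^1_c(\tX,\F_p)$ has dimension one, whereas $H^1(\tX,\F_p)$ and $H^2_c(\tX,\F_p)$ are infinite.
\end{thm}

\begin{eg}
Let $p\equiv3\pmod 4$, let $q\in C$ with $0<v(q)<\infty$, and let $X$ be the curve
\[
y^2=(x^3+x)\bigl((x-1)^2-q\bigr).
\]
Then $\delta(X)=v(q)$. Modulo $(p,q)$ this is a constant nodal curve with supersingular normalization, so $h(X)\ge\min(1,v(q))$. Hence $\tX$ satisfies Poincar\'e duality for $q=p$ but not for $q=\sqrt p$, although the special fibers are the same. For every $p$, one gets counterexamples by smoothing a supersingular elliptic curve with two points glued: take a node parameter $q$ with $v(q)\le p/(p+1)$ and keep the deformation trivial modulo $q$.
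\end{eg}

\begin{rem}
We do not classify the non-ordinary coverings that satisfy duality in higher genus or higher dimension. For those we obtain only the sufficient condition in Theorem~\ref{thm:criterion}.
\end{rem}

\medskip
\noindent\textbf{A Frobenius complex over the group ring.}
Both theorems are deduced from the $A_{\inf}$-cohomology of Bhatt--Morrow--Scholze \cite{BMS1}, in the semistable form due to \v{C}esnavi\v{c}ius--Koshikawa \cite{CK}. Taking it modulo $p$ and with coefficients in the group ring, we get a complex $M$ over the completed group ring $A=\calO_C^\flat\langle\Lambda\rangle$. It is always perfect and always satisfies duality. After inverting a pseudo-uniformizer, its Frobenius invariants are $\RG_c(\tX,\F_p)$. For finite $\Lambda$ these invariants generate, because $C^\flat$ is algebraically closed. For infinite $\Lambda$ they need not. When they do and form a perfect complex, we call $M$ \emph{uniformizable}. The word is borrowed from Anderson's $t$-motives \cite{And}, where the same phenomenon occurs over a Tate algebra in one variable.

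\medskip
\noindent\textbf{Ordinary reduction.}
We prove uniformizability by removing one Hodge weight at a time from the Nygaard filtration. This step uses the language of gauges \cite{FJ,Bha}, and its input is a d\'evissage to the strata of the kind used by Illusie \cite{Ill}. That ordinarity controls $p$-adic nearby cycles goes back to Bloch--Kato \cite{BK} and Hyodo \cite{Hyo}. The closest earlier method is that of Colmez--Dospinescu--Nizio{\l} \cite{CDN}, who used $A_{\inf}$-cohomology and ordinarity to compute the integral cohomology of Drinfeld's space.

\medskip
\noindent\textbf{Genus two.}
Here $\Lambda=t^{\Z}$, and the essential part of $M$ is a module of rank two with a Hasse invariant $a(t)$. Neighboring copies of the elliptic curve in $\tX$ interact, and this produces terms in $t^{\pm1}$ of valuation $\delta(X)$. Their computation is an analogue of Fay's degeneration formulas \cite{Fay}. The Frobenius equation has the Newton polygon familiar from canonical subgroups \cite{Katz}. When the terms in $t^{\pm1}$ lie on or below the segment joining its endpoints, and are not dominated by the constant term, the equation has no non-zero solution.

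\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:Ainf} constructs $M$ and shows that uniformizability implies duality. Theorem~\ref{thm:ordinary} is proved in Section~\ref{sec:ordinary}, and Theorem~\ref{thm:genus2} in Section~\ref{sec:genus2}.

\medskip
\noindent\textbf{Notation and conventions.}
A formal scheme over $\calO_C$ is \emph{strictly semistable} if the irreducible components of its special fiber are smooth and it is, \'etale locally, \'etale over
\[
\operatorname{Spf}\calO_C\langle T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_n^{\pm1}\rangle/(T_0\cdots T_r-p^\alpha)
\]
for some rational $\alpha>0$. The \emph{closed strata} are the connected components of intersections of irreducible components of the special fiber. A smooth proper $k$-variety $Z$ is \emph{ordinary} if $\RG(Z,d\Omega^i_Z)=0$ for all $i$.

Put $S=\calO_C^\flat$, with maximal ideal $\fkm$. Let $\mu,\xi$ and $\txi=\phi(\xi)$ be the usual elements of $A_{\inf}=W(S)$, and let $e$ and $d=e^p$ be the images of $\xi$ and $\txi$ in $S$. We identify $S/d$ with $\calO_C/p$ through $\theta\circ\phi^{-1}$, and set $v(d)=1$. Quotients and tensor products of complexes are derived, and ``complete'' means derived $d$-complete. We work in derived $\infty$-categories and write $N^{\phi=1}=\fib(\phi-1\colon N\to N)$.

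\section{The $A_{\inf}$-cohomology of a covering}\label{sec:Ainf}

In this section we attach a Frobenius complex to a covering, compare it with \'etale cohomology, and prove the criterion for duality.

\subsection{The complex $M$}

\begin{setup}\label{setup}
Let $\calX$ be a connected proper strictly semistable formal scheme of relative dimension $n$ over $\calO_C$, with generic fiber $X$ and special fiber $Y$. Write $\Omega^i$ for its sheaves of logarithmic forms and $\omega^i$ for their restrictions to $Y$. The Berkovich space of $X$ retracts onto the dual complex of $Y$ \cite{Ber99}. So a Galois topological covering $\tX\to X$ with group $\Lambda$ is the generic fiber of a Zariski locally trivial $\Lambda$-torsor $g\colon\widetilde{\calX}\to\calX$. This torsor is trivial over each closed stratum. We write $\tY$ for its special fiber.

Put $R=\F_p[\Lambda]$ and let $A$ be the $d$-adic completion of $S[\Lambda]$. Frobenius acts on $A$ through the coefficients. For a complex of sheaves $\mathcal F$ on $Y_{\text{\'et}}$, set
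\[
\RG_c(\mathcal F)=\RG(Y,g_!g^*\mathcal F),\qquad \RG^\infty(\mathcal F)=\RG(\tY,g^*\mathcal F).
\]
A hat denotes completion.
\end{setup}

Let $\nu$ be the projection from the pro-\'etale site of $X$ to $\calX_{\text{\'et}}$, and let $A\Omega=L\eta_\mu R\nu_*\mathbb A_{\inf}$. We use the following results of \cite[\S2 and Thm.~4.2, 4.11, 4.17]{CK}, with Breuil--Kisin twists trivialized by $\txi$.
\begin{enumerate}
\item[(A1)] The map $A\Omega\to R\nu_*\mathbb A_{\inf}$ is compatible with products and Frobenius. Each cohomology sheaf of its cone is killed by a power of $\mu$.
\item[(A2)] There is an isomorphism of graded algebras $\calH^\bullet(A\Omega/\txi)\cong\Omega^\bullet$. In degree zero it comes from $\calO_\calX=\nu_*\widehat\calO^+$.
\item[(A3)] Frobenius induces $A\Omega\cong\phi_*L\eta_{\txi}A\Omega$, and the Bockstein differential on $\calH^\bullet(A\Omega/\txi)$ is the de Rham differential. In particular $A\Omega/\xi$ is the log de Rham complex.
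\end{enumerate}
Put $D=A\Omega/p$. Since $\calO_\calX/p$ injects into $\nu_*(\widehat\calO^+/p)$, Frobenius acts on $\calH^0(D/d)=\calO_\calX/p$ as the $p$-th power map. Define
\[
M=\hRG_c(D),\qquad M^\infty=\hRG{}^\infty(D).
\]

We recall some standard facts, which are valid for non-commutative rings. A bounded above complex is perfect if its reduction modulo a nilpotent ideal is perfect. A complete complex over $A$ is perfect if its reduction modulo $d$ is. A perfect complex over $A$ or $A/d$ is zero, or a free module in a single degree, if its reduction modulo $\fkm$ is; here one uses that finitely many elements of $\fkm/d$ generate a nilpotent ideal. We refer to the last fact as Nakayama's lemma.

\begin{lem}\label{lem:perfect}
For a vector bundle $\mathcal E$ on $\calX/p$, the complex $\RG_c(\mathcal E)$ is perfect over $A/d$. Consequently $M$ is perfect over $A$.
\end{lem}

\begin{proof}
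The pair $(\calX/p,\mathcal E)$ descends to a flat proper scheme and a vector bundle over a finitely generated $k$-subalgebra of $\calO_C/p$. This subalgebra is local Artinian, so it suffices to treat a vector bundle $\mathcal E$ on $Y$. Such a bundle has a finite Mayer--Vietoris resolution by sums of its restrictions to closed strata $Y_\sigma$. The covering is trivial over $Y_\sigma$, so
\[
\RG_c(\mathcal E|_{Y_\sigma})=R\otimes_{\F_p}\RG(Y_\sigma,\mathcal E),
\]
which is perfect over $k[\Lambda]$. The second assertion follows from the first and (A2).
\end{proof}

\begin{prop}\label{prop:etale}
There are isomorphisms, compatible with cup products,
\[
\RG_c(\tX,\F_p)\cong M[d^{-1}]^{\phi=1},\qquad \RG(\tX,\F_p)\cong M^\infty[d^{-1}]^{\phi=1}.
\]
\end{prop}

\begin{proof}
Locally $g_!\F_p$ is a direct sum of constant sheaves, and cohomology of quasi-compact spaces commutes with direct sums. As $X$ is proper, the left-hand sides are therefore $\RG_c(R\nu_*\F_p)$ and $\RG^\infty(R\nu_*\F_p)$. For integers $a\ge0$ and $m\ge1$ we have the Artin--Schreier sequence of pro-\'etale sheaves
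\[
0\to\F_p\to d^{-a}\widehat\calO^{\flat+}/d^m\widehat\calO^{\flat+}\xrightarrow{\phi-1}d^{-pa}\widehat\calO^{\flat+}/d^m\widehat\calO^{\flat+}\to0.
\]
Apply $R\nu_*$ and then $\RG_c$ or $\RG^\infty$. Take the limit over $m$ and then the colimit over $a$. This gives the assertion with $R\nu_*\widehat\calO^{\flat+}$ in place of $D$. By (A1), the replacement changes each cohomology group only by bounded $d$-power torsion.
\end{proof}

\subsection{Duality}
Let $L=H^{2n}(\hRG(Y,D))$. By (A2) this is the top cohomology group, and $L/d=H^n(\calX/p,\Omega^n)\cong S/d$. The \'etale comparison for $X$ \cite[Thm.~2.3]{CK} gives
\[
L[d^{-1}]=H^{2n}(X,\F_p)\otimes C^\flat,
\]
and $H^{2n}(X,\F_p)=\F_p(-n)$ by \cite{Zav,Man}. So $L$ is cyclic and not torsion, hence free of rank one over $S$. The counit $g_!g^*\to\mathrm{id}$ gives a trace $M\to L[-2n]$.

\begin{prop}\label{prop:serre}
Cup product and trace induce $M^\infty\cong R\Hom_S(M,L)[-2n]$.
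\end{prop}

\begin{proof}
Both sides are complete, so we may reduce modulo $d$. Filter $D/d$ by its canonical truncations. By (A2), the maps on graded pieces are, up to shift,
\[
\RG^\infty(\Omega^i/p)\to R\Hom_{\calO_C/p}\bigl(\RG_c(\Omega^{n-i}/p),\calO_C/p\bigr)[-n].
\]
The sheaf $\Omega^n/p$ is the dualizing sheaf of $\calX/p$. So these maps are isomorphisms by Grothendieck duality, applied to the quasi-coherent sheaf $g_!g^*(\Omega^{n-i}/p)$.
\end{proof}

\subsection{Uniformizable complexes}
Let $B$ be either $A[d^{-1}]$ or $k[\Lambda]$. Solving Artin--Schreier equations coefficient by coefficient shows that $B^{\phi=1}=R$.

\begin{defn}
A complex $N$ of $B$-modules with a $\phi$-semilinear endomorphism $\psi$ is \emph{uniformizable} if $N^{\psi=1}$ is perfect over $R$ and $B\otimes_RN^{\psi=1}\to N$ is an isomorphism.
\end{defn}

In an exact triangle, if two terms are uniformizable then so is the third. If $P$ is perfect over $R$ and $\lambda\in C^{\flat\times}$, then $A[d^{-1}]\otimes_RP$ with the operator $\lambda\phi\otimes1$ is uniformizable, because $\lambda$ has a $(p-1)$-st root. If $V$ is a perfect complex over $k$ with a semilinear automorphism, then $R\otimes_{\F_p}V$ is uniformizable by Lang's theorem.

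\begin{lem}\label{lem:contraction}
Let $N$ be a complete complex of $A$-modules with a semilinear endomorphism $\psi$, and put $N_k=N\otimes_Sk$. Then $N^{\psi=1}\cong N_k^{\psi=1}$. If $N$ is perfect and $N_k$ is uniformizable, then $N[d^{-1}]$ is uniformizable.
\end{lem}

\begin{proof}
For $0\ne\varpi\in\fkm$, the operator $\psi$ on $N\otimes_S\varpi S$ is zero on the graded pieces of the $\varpi$-adic filtration. So $\psi-1$ is invertible there, and hence on the colimit $N\otimes_S\fkm$. This proves the first claim. Under the further hypotheses, $A\otimes_RN^{\psi=1}\to N$ is a map of perfect complexes and an isomorphism modulo $\fkm$. It is then an isomorphism, and the second claim follows.
\end{proof}

\begin{thm}\label{thm:criterion}
If $M[d^{-1}]$ is uniformizable, then $\RG_c(\tX,\F_p)$ is perfect over $R$ and $\tX$ satisfies Poincar\'e duality.
\end{thm}

\begin{proof}
Put $P=\RG_c(\tX,\F_p)$. It is perfect by Proposition~\ref{prop:etale}. The perfect $A$-complexes $A\otimes_RP$ and $M$ become isomorphic after inverting $d$, so they are related by maps that are mutually inverse up to a power of $d$. By Proposition~\ref{prop:serre}, cup product with $P$ therefore gives a Frobenius equivariant isomorphism
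\[
M^\infty[d^{-1}]\cong R\Hom_{\F_p}(P,L)[d^{-1}][-2n].
\]
Each cohomology group on the right is a space of bounded families of elements of $\F_p(-n)\otimes C^\flat$. On such a space $\phi-1$ is surjective, and its kernel consists of all families in $\F_p(-n)$. Taking Frobenius invariants and using Proposition~\ref{prop:etale}, we find that \eqref{eq:PD} is an isomorphism.
\end{proof}

\section{Ordinary reduction}\label{sec:ordinary}

We first prove a statement in semilinear algebra (Proposition~\ref{prop:gauge}) and then check its hypotheses for $M$. We keep Set-up~\ref{setup}.

\subsection{Ordinary gauges}

\begin{defn}\label{def:gauge}
A \emph{gauge} consists of a filtered complex $\cdots\to N^1\to N^0$ of complete $A$-modules, which is a filtered module over $e^\bullet S$, and a $\phi$-semilinear filtered map $\Phi\colon N^\bullet\to d^\bullet N^0$. Write $\mathrm{can}\colon N^i\to N^0$ for the transition map and $\phi_i=d^{-i}\Phi\colon N^i\to N^0$. With $N^{-1}=N^0$, define complexes of $A/e$-modules
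\[
\Fil^i=\cofib(e\colon N^{i-1}\to N^i),\qquad \Fil_i=\cofib(N^{i+1}\to N^i).
\]
The maps $\Fil^{i+1}\to\Fil^i$ and $e\colon\Fil_{i-1}\to\Fil_i$ have the same cofiber, which we call $\gr^i$. We require that each $\gr^i$ be perfect over $A/e$ and that $\Fil^i=0$ for $i>n$.
\end{defn}

A subscript $k$ denotes reduction modulo $\fkm$, taken over $S$ for $N^0$ and over $S/e$ for the other complexes. The maps $\mathrm{can}$ and $\phi_i$ induce $\Fil^i_k\to N^0_k$ and $\Fil_{i,k}\to N^0_k$. Call the gauge \emph{ordinary} if
\[
\Fil_{i,k}\oplus\Fil^{i+1}_k\to N^0_k
\]
is an isomorphism for every $i$. In that case, put $Q_i=\Fil_{i,k}\times_{N^0_k}\Fil^i_k$. The two projections $\alpha,\beta\colon Q_i\to\gr^i_k$, through $\Fil_{i,k}$ and $\Fil^i_k$ respectively, are isomorphisms by the conditions for $i-1$ and $i$. So $\psi_i=\beta\alpha^{-1}$ is a semilinear automorphism of $\gr^i_k$. Ordinary gauges are stable under cones, and $(\gr^i_k,\psi_i)$ is an exact functor of the gauge.

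\begin{prop}\label{prop:gauge}
Let $N^\bullet$ be an ordinary gauge such that every $(\gr^i_k,\psi_i)$ is uniformizable. Then $(N^0[d^{-1}],\phi_0)$ is uniformizable.
\end{prop}

\begin{proof}
For a perfect $R$-complex $P$ and $0\le j\le n$, let $P\{j\}$ be the gauge whose $i$-th term is $e^{\max(i-j,0)}A\otimes_RP$, with $\Phi=d^j\phi\otimes1$. It is ordinary, and its $\gr^i$ vanishes for $i\ne j$. As a filtered module it is freely generated by $P$ in degree $j$. Hence a map $P\{j\}\to N^\bullet$ amounts to an $R$-linear map from $P$ to
\[
F_j=\fib(\phi_j-\mathrm{can}\colon N^j\to N^0).
\]

We use descending induction on an integer $j$ such that $\gr^i=0$ for all $i<j$. If $j=n+1$, then $N^0/e=\Fil^0=\Fil^{n+1}=0$, so $N^0=0$. Let $j\le n$. We have $\Fil_i=0$ for $i<j$, so $\mathrm{can}\colon N^j\to N^0$ is an isomorphism. We may thus view $\phi_j$ as an endomorphism of $N^0$, and Lemma~\ref{lem:contraction} gives $F_j\cong(N^0_k)^{\phi_j=1}$. On $N_k^0$ the operator $\phi_j$ is the composite
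\[
N^0_k=\Fil^j_k\longrightarrow\gr^j_k=\Fil_{j,k}\longrightarrow N^0_k,
\]
and $\psi_j$ is the composite of the same two maps in the other order. Therefore the projection to $\gr^j_k$ induces $F_j\cong(\gr^j_k)^{\psi_j=1}$.

By hypothesis $F_j$ is perfect, and the tautological map $F_j\{j\}\to N^\bullet$ is an isomorphism on $\gr^j_k$. By Nakayama's lemma it is an isomorphism on $\gr^j$. Its cone is an ordinary gauge with $\gr^i=0$ for $i\le j$ and with the same $(\gr^i_k,\psi_i)$ as $N^\bullet$ for $i>j$. The conclusion holds for the cone by induction. It holds for $F_j\{j\}$ as well, and hence for $N^\bullet$.
\end{proof}

\subsection{The gauge of a covering}

\begin{construction}\label{const:nygaard}
Represent $A\Omega$ by a $\txi$-torsion free complex $K$, and filter $\eta_{\txi}K$ by the subcomplexes $G^i=\txi^iK\cap\eta_{\txi}K$. From the definitions one gets
\[
G^i/G^{i+1}\cong\tau^{\le i}(K/\txi),\qquad G^i/\txi G^{i-1}\cong\sigma^{\ge i}\calH^\bullet(K/\txi),
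\]
where the last complex carries the Bockstein differential; compare \cite[Prop.~6.12]{BMS1} and \cite[Prop.~5.8]{BMS2}. Put $N^i=\hRG_c(\phi_*G^i/p)$, and let $\Phi$ be induced by $G^i\subset\txi^iK$. By (A3) we have $N^0=M$ and $\phi_0=\phi$. By (A2), (A3) and Lemma~\ref{lem:perfect}, this is a gauge with $\gr^i=\RG_c(\Omega^i/p)[-i]$.

The cohomology sheaves of $D/d$ are flat over $S/d$, so truncation commutes with reduction modulo $\fkm$. Thus $N^0_k=\RG_c(\omega^\bullet)$, and the maps from $\Fil_{i,k}$ and $\Fil^i_k$ are induced by the inclusions of $\tau^{\le i}\omega^\bullet$ and $\sigma^{\ge i}\omega^\bullet$. The two descriptions of $\gr^i_k$ are related by an isomorphism $\gamma\colon\omega^i\cong\calH^i(\omega^\bullet)$. It is multiplicative, and it is the $p$-th power map in degree zero. So $\gamma=C^{-1}\circ u$, where $C^{-1}$ is the inverse Cartier isomorphism \cite[Thm.~4.12]{Kato} and $u$ is an $\calO_Y$-linear automorphism of $\omega^i$. We will not need to know $u$.
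\end{construction}

\begin{prop}\label{prop:strata}
If all closed strata of $Y$ are ordinary, then this gauge is ordinary and every $(\gr^i_k,\psi_i)$ is uniformizable.
\end{prop}

\begin{proof}
Let $Z^i$ and $B^i$ be the sheaves of cycles and boundaries of $\omega^\bullet$. The cone of $\tau^{\le i}\omega^\bullet\oplus\sigma^{\ge i+1}\omega^\bullet\to\omega^\bullet$ is $B^{i+1}[-i]$. So the gauge is ordinary if $\RG_c(B^i)=0$ for all $i$. Then $Q_i=\RG_c(Z^i)[-i]$, and $\alpha,\beta$ come from the maps $Z^i\to\calH^i(\omega^\bullet)\xrightarrow{\gamma^{-1}}\omega^i$ and $Z^i\subset\omega^i$.

We use the following observation. Take a finite exact sequence of complexes that carry compatible Cartier isomorphisms between their terms and their cohomology sheaves. Then the cohomology sheaves form exact sequences, and hence so do the cycles and the boundaries.

For a closed stratum $Y_\sigma$, let $\omega^\bullet_\sigma=\omega^\bullet\otimes\calO_{Y_\sigma}$, with cycles $Z^i_\sigma$ and boundaries $B^i_\sigma$. Let $\partial_\sigma$ be the union of the smaller strata in $Y_\sigma$. The bundle $\omega^1_\sigma$ is an extension of a trivial bundle by $\Omega^1_{Y_\sigma}(\log\partial_\sigma)$. The resulting Koszul filtration, refined by the weight filtration, is a finite filtration of $\omega^\bullet_\sigma$ compatible with the Cartier isomorphisms. Its graded pieces are sums of shifts of the de Rham complexes of closed strata. By the observation and ordinarity, $\RG(Y_\sigma,B^i_\sigma)=0$ for all $i$.

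Now apply the observation to the Mayer--Vietoris resolution of $\omega^\bullet$ by the $\omega^\bullet_\sigma$. It gives resolutions of $B^i$ and $Z^i$ by the $B^i_\sigma$ and $Z^i_\sigma$. Since $\RG_c(B^i_\sigma)=R\otimes\RG(Y_\sigma,B^i_\sigma)=0$, we get $\RG_c(B^i)=0$. The automorphism $u$ is linear, so it acts on each $\omega^i_\sigma$, and the two maps $Z^i\to\omega^i$ extend to the resolutions. On each stratum they induce isomorphisms $\RG(Y_\sigma,Z^i_\sigma)\to\RG(Y_\sigma,\omega^i_\sigma)$. Thus $(\gr^i_k,\psi_i)$ is a finite iterated extension of shifts of complexes $R\otimes\RG(Y_\sigma,\omega^i_\sigma)$, each with a semilinear automorphism acting on the second factor. These are uniformizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
Combine Propositions~\ref{prop:gauge} and \ref{prop:strata} with Theorem~\ref{thm:criterion}.
\end{proof}

\section{Curves of genus two}\label{sec:genus2}

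We isolate a Frobenius module of rank two in \S\ref{ss:rank2}, compute its Hasse invariant in \S\ref{ss:hasse}, and study its fixed vectors in \S\ref{ss:equation}.

\begin{setup}\label{setup2}
Let $X$ be a curve of genus two and toric rank one whose component $E$ of genus one is supersingular. Let $\calX$ be the strictly semistable model obtained from the stable model by adding the midpoint of the loop as a vertex. Let $\tX$ be the universal topological covering. Then $\Lambda=t^\Z$ and $A=S\langle t^{\pm1}\rangle$. The dual graph $T$ of $\tY$ is a tree with two ends. The components of $\tY$ are copies $E_j=t^jE_0$ of $E$ and rational curves. Put $\delta=\delta(X)$. The distance in $T$ from $E_0$ to $E_j$ is $\delta$ for $j=\pm1$ and is larger for $|j|\ge2$.

For $0\ne y\in A[d^{-1}]$, let $v(y)$ be the smallest valuation of a coefficient, and let $\deg y$ be the largest exponent whose coefficient has that valuation. Both are additive on products, and $v(\phi y)=pv(y)$, $\deg\phi y=\deg y$. Call $y$ \emph{centered} if the constant term is its only coefficient of valuation $v(y)$. A centered element is invertible in $A[d^{-1}]$. A unit of $A$ reduces to a monomial modulo $\fkm$, so it is centered if it has degree zero.
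\end{setup}

\subsection{A module of rank two}\label{ss:rank2}
The components of $\tY$ have no higher \'etale cohomology with $\F_p$-coefficients. So $\RG_c(\F_p)$ is the compactly supported cohomology of $T$, namely $\F_p[-1]$. This gives a Frobenius equivariant map $S[-1]\to M$, where $t$ acts trivially on $S$. Its composite with the trace $M\to L[-2]$ is canonically zero for degree reasons. Define $H$, $H_0$ and $H_1$ by
\begin{align*}
H[-1]&=\fib\bigl(\cofib(S[-1]\to M)\to L[-2]\bigr),\\
H_0[-1]&=\cofib\bigl((S/d)[-1]\to\RG_c(\calO/p)\bigr),\\
H_1&=\fib\bigl(\RG_c(\Omega^1/p)\to(L/d)[-1]\bigr).
\end{align*}
The normalization sequences on $\tY$ show that modulo $\fkm$ the last two are $\bigoplus_jH^1(E_j,\calO)$ and $\bigoplus_jH^0(E_j,\Omega^1)$. By Nakayama's lemma, $H_0$ and $H_1$ are free of rank one over $A/d$. By (A2), $H$ is free of rank two over $A$, and there is an exact sequence
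\[
0\to H_0\to H/d\to H_1\to0.
\]
Frobenius acts on $H_0$ through the absolute Frobenius of $\widetilde\calX/p$.

\begin{lem}\label{lem:basis}
The module $H$ has a basis $e_1,e_2$ such that $e_1$ reduces to a generator of $H_0$ and
\[
\phi(e_2)=e_1,\qquad\phi(e_1)=ae_1+dc\,e_2,
\]
where $a\in A$ and $c\in A^\times$ is centered.
\end{lem}

\begin{proof}
By (A2) and (A3) there is an exact triangle $\phi^*D\to D\to(\Omega^1/p)[-1]$. It shows that the linearized Frobenius of $L$ has image $dL$. It then shows that the linearized Frobenius of $H$ is injective, with image the kernel of $H\to H_1$. So $\phi(H)$ generates $H_0$ modulo $d$. On the other hand, $\phi$ is zero on $H_0$ modulo $\fkm$, since $E$ is supersingular. Hence, if $e_2$ lifts a generator of $H_1$, then $e_1=\phi(e_2)$ lifts a generator of $H_0$. The elements $\phi(e_1),\phi(e_2)$ generate $Ae_1+dAe_2$, which gives the stated form with $c$ a unit.

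Put $\epsilon=e_1\wedge e_2$, so that $\phi(\epsilon)=-dc\,\epsilon$. The hyperelliptic involution preserves $\calX$. It acts by $-1$ on first cohomology, so it reverses the loop. A lift to $\widetilde\calX$ thus gives an automorphism $\iota$ of $H$ which commutes with $\phi$ and is semilinear for $t\mapsto t^{-1}$. Write $\iota(\epsilon)=w\epsilon$ with $w\in A^\times$. Then $c(t^{-1})\,w=\phi(w)\,c(t)$. Comparing degrees gives $\deg c=0$.
\end{proof}

\subsection{The Hasse invariant}\label{ss:hasse}

\begin{lem}\label{lem:cartier}
Let $\eta$ be a differential on $E$ whose only pole is a double pole at a point $Q$. Let $z$ be a local parameter at another point. Then $\Res_{z=0}(\eta/z^p)\ne0$.
\end{lem}

\begin{proof}
The exterior derivative embeds the cokernel of Frobenius $\calO(-Q)\to F_*\calO(-2Q)$ into $F_*\Omega^1(-Q)$, which has no global sections. So Frobenius is injective from $H^1(E,\calO(-Q))$ to $H^1(E,\calO(-2Q))$. Dually, the Cartier operator
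\[
C\colon H^0(E,\Omega^1(2Q))\to H^0(E,\Omega^1(Q))=H^0(E,\Omega^1)
\]
is surjective. It kills the regular differentials because $E$ is supersingular. Hence $C\eta$ is a non-zero regular differential, and it has no zeros. Finally, $\Res(\eta/z^p)=\Res(C\eta/z)^p$.
\end{proof}

Choose a section of $\widetilde\calX$ through a point of $E_0$ that is not a node, and a local parameter $z_0$ along it. Let $z_j$ be its translate to $E_j$. The principal part $1/z_j$ defines a class $\zeta_j=t^j\zeta_0\in H_0$, and $\zeta_0$ is a generator. Write
\[
\phi(\zeta_0)=b\,\zeta_0,\qquad b=\sum_jb_jt^j\in(\calO_C/p)[t^{\pm1}].
\]
Valuations on $\calO_C/p$ are truncated at $1$.

\begin{prop}\label{prop:hasse}
We have $v(b(1))=h(X)$ and $v(b_j)\ge\min(\delta,1)$ for all $j\ne0$. If $\delta<1$, then $v(b_{\pm1})=\delta$ and $v(b_j)>\delta$ for $|j|\ge2$.
\end{prop}

\begin{proof}
Setting $t=1$ in the triangle defining $H_0$ shows that $H^1(\calX/p,\calO)$ is an extension of $H_0/(t-1)$ by a module on which the linearized Frobenius is invertible. This gives the first assertion.

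\emph{Step 1: a dual differential.} The module $H^0(\hRG_c(\Omega^1))$, completed $p$-adically, consists of the differentials on $\widetilde\calX$ that tend to zero at infinity. It is free of rank one over $\calO_C\langle t^{\pm1}\rangle$, with reduction $H_1$. The linear map $\omega\mapsto\sum_j\Res(\omega/z_j)t^j$ from it to $\calO_C\langle t^{\pm1}\rangle$ is an isomorphism modulo $\fkm$, hence an isomorphism. So there is such an $\omega$ with $\Res(\omega/z_0)=1$ and $\Res(\omega/z_j)=0$ for $j\ne0$. Modulo $p$ it has compact support, and $H^1(\tY,\F_p)=0$, so it pairs to zero with the class of $\RG_c(\F_p)$. It therefore defines a functional on $H_0$. As $\phi(\zeta_j)$ is the class of $1/z_j^p$, we obtain
\begin{equation}\label{eq:bj}
b_{-j}\equiv\Res(\omega/z_j^p)\pmod p.
\end{equation}

\emph{Step 2: expansions on the annuli.} For a vertex $w$ of $T$, let $n(w)$ be the valuation of $\omega$ along the corresponding component. Let $\eta_w$ be the leading term, a non-zero differential on that component, defined up to a scalar, with poles only at nodes. We have $n(E_0)=0$, and $n(w)\to\infty$ as $w\to\infty$.

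On the annulus of an edge of length $\lambda$ from $w$ to $w'$, write $\omega=\sum_mc_mx^m\,dx/x$. The function $r\mapsto\min_m(v(c_m)+mr)$ on $[0,\lambda]$ is concave and goes from $n(w)$ to $n(w')$. Its initial slope is $\ord(\eta_w)+1$ and its final slope is $-\ord(\eta_{w'})-1$, the orders being taken at the node.

By the residue theorem, $c_0$ vanishes on edges that cut off a finite subtree, and it is constant up to sign along the axis of $T$. It tends to zero at infinity, so it always vanishes. Thus no $\eta_w$ has a simple pole. By concavity, if $\eta_w$ has a pole at the node leading to $w'$, then $n(w')<n(w)$.

\emph{Step 3: a maximum principle.} Root $T$ at $E_0$. Fix $w\ne E_0$, and choose $w''$ minimizing $n$ on the subtree formed by $w$ and its descendants. Then $\eta_{w''}$ has no pole at a node leading to a vertex of this subtree. It cannot be regular: rational components have no regular differentials, and on $E_j$ with $j\neq 0$ it vanishes at $z_j=0$. Hence $w''=w$. So $\eta_w$ has a pole of order at least two at the node leading to its parent, and no other pole.

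It follows that on every edge, oriented away from $E_0$, the final slope is at least $1$. By concavity all slopes are at least $1$. Hence $n(w)$ is at least the distance from $E_0$ to $w$, and $\eta_{E_0}$ is regular. By \eqref{eq:bj}, this gives all the asserted lower bounds for $v(b_j)$.

\emph{Step 4: the nearest neighbors.} Follow the path from $E_0$ to $E_{\pm1}$, whose interior vertices are rational. The differential $\eta_{E_0}$ has no zeros, so the first edge has initial slope $1$. Its slope is then constantly $1$, and the next $\eta_w$ has a pole of order exactly two. On a rational component such a differential has no zeros, so the argument repeats. Thus $n(E_{\pm1})=\delta$, and the only pole of $\eta_{E_{\pm1}}$ is a double pole. If $\delta<1$, then Lemma~\ref{lem:cartier} and \eqref{eq:bj} give $v(b_{\mp1})=\delta$.
\end{proof}

\subsection{The Frobenius equation}\label{ss:equation}
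Put $\kappa=p/(p+1)$.

\begin{prop}\label{prop:equation}
Let $H$ and $a$ be as in Lemma~\ref{lem:basis}.
\begin{enumerate}
\item If $v(a)>\kappa$, or if $a$ is centered, then $H[d^{-1}]$ is uniformizable.
\item If $v(a)\le\kappa$ and $\deg a>0$, then $\phi$ has no non-zero fixed vector in $H[d^{-1}]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose first that $v(a)\ge\kappa$. Choose $\lambda\in C^\flat$ with $\lambda^{p^2-1}=d^{-1}$, and put $f_1=\lambda^pe_1$ and $f_2=\lambda e_2$. Then
\[
\phi(f_2)=f_1,\qquad\phi(f_1)=\lambda^{p^2-p}af_1+cf_2,
\]
and $v(\lambda^{p^2-p})=-\kappa$. This matrix lies in $\mathrm{GL}_2(A)$, and by hypothesis its reduction lies in $\mathrm{GL}_2(k)$. Lemma~\ref{lem:contraction} applies.

Now suppose that $a$ is centered and $v(a)<\kappa$, that is, $p(1-v(a))>v(a)$. Define $s_0=0$ and $s_{m+1}=dc/(a+\phi(s_m))$. By induction each denominator is centered of valuation $v(a)$, and $v(s_m)=1-v(a)$ for $m\ge1$. The numbers $x_m=v(s_m-s_{m-1})$ satisfy $x_{m+1}=px_m+1-2v(a)$. As $x_2>x_1$, they tend to infinity. The limit $s$ of the $s_m$ satisfies
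\[
\phi(e_1+se_2)=(a+\phi(s))(e_1+se_2).
\]
So $H[d^{-1}]$ is an extension of two modules of rank one, with Frobenius given by the centered elements $a+\phi(s)$ and $-dc/(a+\phi(s))$. After rescaling a basis by a constant, each is uniformizable by Lemma~\ref{lem:contraction}.

(2) If $ye_1+y'e_2$ is fixed, then $y'=dc\,\phi(y)$ and
\[
d^p\phi(c)\,\phi^2(y)+a\,\phi(y)-y=0.
\]
Assume $y\ne0$. The three terms have valuations $p+p^2v(y)$, $v(a)+pv(y)$ and $v(y)$. The outer terms have degree $\deg y$, while the middle term has larger degree. If the middle term had the smallest valuation, possibly with ties, then its coefficient in degree $\deg a+\deg y$ could not cancel. So the outer terms have equal valuation, strictly smaller than that of the middle term. This gives $v(y)=-p/(p^2-1)$ and $v(a)>(1-p)v(y)=\kappa$, a contradiction. Hence $y=0$, and then $y'=0$.
\end{proof}

\subsection{Conclusion}

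\begin{proof}[Proof of Theorem~\ref{thm:genus2}]
If the toric rank is zero, then $\tX=X$ is proper and satisfies duality. If it is two, or if it is one and $E$ is ordinary, then Theorem~\ref{thm:ordinary} applies; in the latter case $h(X)=0<\delta(X)$. So we may assume that we are in Set-up~\ref{setup2}.

The generators $e_1$ and $\zeta_0$ of $H_0$ differ by a unit $w$. Hence $a\equiv b\,\phi(w)/w\pmod d$, and $\phi(w)/w$ is a non-zero constant modulo $\fkm$. So $a$ and $b$ have the same truncated valuation. If it is less than $1$, they attain it at the same exponents. By Proposition~\ref{prop:hasse} there are three cases.
\begin{itemize}
\item If $\delta>\kappa$, then $v(b_j)>\kappa$ for $j\ne0$. So $v(a)>\kappa$ or $a$ is centered.
\item If $\delta\le\kappa$ and $h(X)<\delta$, then $v(b_0)=h(X)$ and $a$ is centered.
\item If $\delta\le\kappa$ and $h(X)\ge\delta$, then $v(a)=\delta$ and $\deg a=1$.
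\end{itemize}

The complex $M[d^{-1}]$ is built from $C^\flat[-1]$, $H[d^{-1}][-1]$ and $L[d^{-1}][-2]$. The first and last are uniformizable, since $\F_p$ is a perfect $R$-module. In the first two cases, Proposition~\ref{prop:equation}(1) and Theorem~\ref{thm:criterion} therefore give duality.

In the third case, Propositions~\ref{prop:etale} and \ref{prop:equation}(2) give $H^1_c(\tX,\F_p)=\F_p$, with $t$ acting trivially. The quotient $X_m=\tX/t^{m\Z}$ is a projective curve of genus $m+1$, so $H^1(X_m,\F_p)$ has dimension $2m+2$. The kernel of $H^1(X_m,\F_p)\to H^1(\tX,\F_p)$ is $H^1(t^{m\Z},\F_p)$, of dimension one. Letting $m$ grow shows that $H^1(\tX,\F_p)$ is infinite, so \eqref{eq:PD} is not an isomorphism for $i=1$. Finally, $\RG(X_m,\F_p)$ is the cone of $t^m-1$ on $\RG_c(\tX,\F_p)$. Hence the kernel of $t^m-1$ on $H^2_c(\tX,\F_p)$ has dimension $2m+1$, and $H^2_c(\tX,\F_p)$ is infinite too.
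\end{proof}

\end{document}
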